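\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[Homaloidal curves in characteristic $p$]{Extending Dolgachev's classification of homaloidal curves to characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane curve is homaloidal if its polars define a Cremona transformation. By a theorem of Dolgachev there are only three such curves over $\mathbb{C}$. In characteristic $p$ we classify the homaloidal curves of every degree $d\le p+1$ and of every degree $d\equiv 0,1 \pmod p$. For $4\le d\le p$ there is one if and only if $p$ divides $d^2-3d+1$, and it is then unique. This gives, for each prime, the exact degree at which Dolgachev's bound $d\le3$ first fails, and it gives the whole classification in characteristic two. In every odd characteristic we also construct irreducible homaloidal curves of any genus, and others whose polar maps have arbitrarily large length in the Cremona group.

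2020 \emph{Mathematics Subject Classification:} 14E07, 14H50, 14H20, 14G17.
\end{abstract}

\maketitle

\section{Introduction}

The polars of a plane curve $C:F=0$ of degree $d$ form a net, and so they define a rational map $\varphi_F=(F_x:F_y:F_z)$ from the plane to its dual. The curve is called \emph{homaloidal} when the net has no fixed part and $\varphi_F$ is birational. Dolgachev proved in \cite[Theorem 4]{Dol} that the complex homaloidal curves are the smooth conic, the triangle, and the union of a smooth conic and a tangent line. Over $\mathbb{C}$ the degree of the polar map is governed by topology, as shown by Dimca and Papadima \cite{DP}. Topological methods led Fassarella and Medeiros \cite{FM} to the curves of polar degree two, and Huh \cite{Huh} to the extension of Dolgachev's theorem to hypersurfaces with isolated singularities.

We are concerned with the same classification problem over a field of characteristic $p>0$. Here the complex arguments are not available. They rest on Milnor's formula $\mu=2\delta-r+1$, which acquires a wild correction term (see \cite{MW}), and this term may be non-zero even when $p$ is much larger than $d$.

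The closest earlier work is that of Bignalet-Cazalet. Answering a question of D\'oria, Hassanzadeh and Simis \cite{DHS}, he found in \cite{BC1} a homaloidal quintic in characteristic $3$. He also expressed there the expectation that the complex list remains valid when $p$ is much larger than $d$. In \cite{BC2} he gave homaloidal curves of arbitrarily large degree, and classified those which are unions of lines. To our knowledge, no classification was known beyond line arrangements, nor was it known how large $p$ has to be.

Our main result (Theorem \ref{main}) lists all homaloidal curves with $d<p$ or $d\equiv0,1\pmod p$, with no assumption on their components or singularities. For $d<p$ the only curves to be added to Dolgachev's three are
\[
G_d:\ xy\,(x^{d-2}+y^{d-3}z)=0,\qquad d\ge4,\quad p\mid d^2-3d+1 .
\]
We believe that these curves already occur as examples in the work of Bignalet-Cazalet, and we claim no novelty for the fact that they are homaloidal. The point is that there are no others. It follows that Dolgachev's theorem holds in degree $d\ge4$ whenever $p>d^2-3d+1$, and that this bound is attained whenever $d^2-3d+1$ is prime. We also obtain, for every $p$, the least degree $d>3$ of a homaloidal curve. For odd $p$ it is $p+1$ if $p\equiv\pm2\pmod5$, and at most $(p+3)/2$ otherwise. In characteristic two the classification covers all degrees (Corollary \ref{cor-main}).

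For odd $p$ we do not classify the homaloidal curves with $d\ge p+2$ and $d\not\equiv0,1\pmod p$. We do show that the problem changes its nature exactly at $d=p+2$. This is the first degree greater than three in which irreducible homaloidal curves exist. Beyond it one finds irreducible ones of every genus, and polar maps which are not products of any prescribed number of de Jonqui\`eres transformations (Propositions \ref{genus} and \ref{length}).

The proof uses no Milnor numbers. It compares the residue fields of certain valuations on the two sides of the polar map, and it also yields an elementary proof of Dolgachev's theorem in characteristic zero.

Section \ref{s2} collects the tools and outlines the argument. Section \ref{s3} is local, and shows that a homaloidal curve of degree $d<p$ has only nodes and points of multiplicity $d-1$ as singularities. In Section \ref{s4} we obtain the equations of the curves, deal with the degrees $d\equiv0,1\pmod p$, state the classification and give the examples.

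\section{Preliminaries and reduction of the problem to valuations}\label{s2}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $K$ is the function field of $\mathbb{P}^2$, and $C:F=0$ is a plane curve of degree $d\ge2$.

\subsection{Polar maps.}

The degree of a dominant map $\varphi_F$ is the degree of $K$ over the subfield generated by the quotients of $F_x,F_y,F_z$.

\begin{df}
The curve $C$ is \emph{homaloidal} if $F_x,F_y,F_z$ have no common factor and $\varphi_F$ is birational.
\end{df}

A homaloidal curve is reduced. It has no point of multiplicity $d$, since otherwise $F_z=0$ in suitable coordinates. If $p\nmid d$, Euler's identity shows that the base points of the polars are the singular points of $C$, so the first condition in the definition just says that $C$ is reduced. If $p\mid d$, the polars of a reduced curve may have a fixed part. Proposition \ref{zero} covers that situation as well.

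A \emph{near-pencil} is a union of $d\ge3$ distinct lines, $d-1$ of which go through a point not lying on the remaining one. We will use the following result of Bignalet-Cazalet.

\begin{pro}[{\cite[Proposition 3.1]{BC2}}]\label{lines}
The homaloidal unions of lines are the triangle and the near-pencils of degree $d$ with $p\mid d-1$.
\end{pro}

All the degrees computed in Section \ref{s3} come from the elementary formula
\begin{equation}\label{tower}
[k(u,w):k(\psi,w)]=\deg_u\psi,
\end{equation}
where $u,w$ are independent variables, $\psi\in k(w)(u)$ does not belong to $k(w)$, and $\deg_u\psi$ is its degree as a rational function of $u$.

\subsection{Residue fields and initial forms.}

We recall a standard fact on valuations. A bar denotes residue fields and residue classes.

\begin{lem}\label{gauss}
Let $L$ be a valued field and $L_0$ a subfield. Let $u_1,\dots,u_r\in L$ have value zero and residues algebraically independent over $\bar L_0$. Then the residue field of $L_0(u_1,\dots,u_r)$ is $\bar L_0(\bar u_1,\dots,\bar u_r)$.
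\end{lem}

\begin{proof}
Divide a non-zero polynomial in the $u_i$, with coefficients in $L_0$, by one of its coefficients of least value. By the independence of the $\bar u_i$, the result has value zero, and its residue lies in $\bar L_0[\bar u_1,\dots,\bar u_r]$. Apply this to the numerator and the denominator of an element of value zero.
\end{proof}

The next lemma is a case of the semicontinuity of the polar degree, which is well known over $\mathbb{C}$ (see for instance \cite{ST}).

\begin{lem}\label{initial}
Give integer weights to $x,y,z$, and let $F_0$ be the sum of the terms of least weight of $F$. If $\varphi_F$ is birational and $\varphi_{F_0}$ is dominant, then $\varphi_{F_0}$ is birational.
\end{lem}

\begin{proof}
Let $w_1,w_2,w_3$ be the weights, let $w$ be the weight of $F_0$, and put
\[
\tilde F=s^{-w}F(s^{w_1}x,s^{w_2}y,s^{w_3}z)=F_0+sF_1+\cdots .
\]
Over $k(s)$ the curve $\tilde F=0$ is projectively equivalent to $C$. Hence $u_1=\tilde F_x/\tilde F_z$ and $u_2=\tilde F_y/\tilde F_z$ generate $K(s)$ over $k(s)$. For the $s$-adic valuation of $K(s)$, their residues are the corresponding quotients for $F_0$, which are algebraically independent. By Lemma \ref{gauss} these generate the residue field $K$.
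\end{proof}

\subsection{Puiseux series.}\label{puiseux}

Assume that $C$ is reduced and $d<p$. Let $q\in C$ have multiplicity $\mu$, and let $\ell$ be a tangent line to $C$ at $q$. Choose coordinates such that $q=(0:0:1)$, $\ell$ is $y=0$, and $x=0$ is not tangent to $C$ at $q$. Put $f=F(x,y,1)$.

The Weierstrass polynomial of $f$ has degree $\mu<p$ in $y$. Its splitting field over $k((x))$ has degree prime to $p$, so it is $k((t))$ with $t^N=x$ and $p\nmid N$. Thus
\begin{equation}\label{factor}
f(t^N,y)=U(t,y)\prod_{i=1}^{\mu}\bigl(y-\sigma_i(t)\bigr),\qquad U(0,0)\ne0,\quad \sigma_i\in t^Nk[[t]] .
\end{equation}
The $\sigma_i$ are distinct, because a square-free polynomial of degree less than $p$ over $k(x)$ is separable. Those of order greater than $N$ belong to the branches tangent to $\ell$.

Suppose that some $\sigma_i$ has finite order $h>N$, and write $h/N=n/m$ with $m<n$ coprime. Give $x,y,z$ the weights $m,n,0$. The terms of least weight of $F$ are those on one side of the Newton polygon of $f$, and up to a constant their sum is
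\begin{equation}\label{side}
F_0=x^by^az^c\prod_{j=1}^{r}\bigl(y^mz^{n-m}-\lambda_jx^n\bigr),\qquad a+b+c+nr=d,
\end{equation}
with $r\ge1$, $a,b,c\ge0$ and $\lambda_j\in k^*$. Taking initial forms in \eqref{factor}, we see that the leading coefficients of the $\sigma_i$ of order $h$ are the roots of $\prod_j(T^m-\lambda_j)$, counted with multiplicities. Since $0<n-m<n\le d<p$, we also have
\begin{equation}\label{prime}
p\nmid h\qquad\text{and}\qquad p\nmid h-N .
\end{equation}

\subsection{The problem.}

Birationality of $\varphi_F$ is a global condition, and we need to turn it into conditions on each singular point. The link is that the subfield generated by the quotients of the polars, being all of $K$, has the same residue field as $K$ for every valuation. So we look for valuations centred at a singular point for which the residue field of that subfield can be computed.

\subsection{The solution: three kinds of valuations.}

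The multiplicity at $q$ bounds the number of tangents. At a valuation where two Puiseux series with the same initial term separate, the polar map induces a relaxed Newton map $T-dP/P'$ on the residue field. This map has too many fixed points to be invertible, so such pairs of series do not exist. The monomial valuations given by the sides of the Newton polygon then show that a point with a multiple tangent has multiplicity $d-1$. After this, $F$ may be taken linear in $z$, and its polar map can be written down.

\section{Following the polar map along valuations}\label{s3}

In this section $C$ is homaloidal of degree $d<p$, and $q$ is a point of $C$ of multiplicity $\mu$, so that $1\le\mu\le d-1$. We keep the notation of Section \ref{puiseux}. We will constantly use that the integers $0,1,\dots,d$ are distinct in $k$.

\subsection{Separation of the branches}

\begin{lem}\label{two}
The curve $C$ has at most two distinct tangents at $q$.
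\end{lem}

\begin{proof}
For the weights $1,1,0$ we have $F_0=z^{d-\mu}A(x,y)$, where $A=0$ is the tangent cone. Suppose that $A$ has $\rho\ge2$ distinct linear factors. By Euler's identity, any common factor of $A_x$ and $A_y$ divides $A$. A linear factor of multiplicity $e$ in $A$ has multiplicity exactly $e-1$ in $\gcd(A_x,A_y)$. Hence
\[
\frac{(F_0)_x}{(F_0)_y}=\frac{A_x}{A_y}
\]
is a rational function of $u=y/x$ of degree $(\mu-1)-(\mu-\rho)=\rho-1$. The quotient $w=(F_0)_y/(F_0)_z$ is the product of $z/x$ and a non-zero function of $u$, so $K=k(u,w)$. By \eqref{tower}, $\varphi_{F_0}$ is dominant of degree $\rho-1$. Lemma \ref{initial} gives $\rho=2$.
\end{proof}

The main step of the proof is the following

\begin{pro}\label{newton}
No two of the series $\sigma_i$ have the same initial term $\lambda t^h$ with $\lambda\ne0$ and $h>N$. Consequently, the $\lambda_j$ in \eqref{side} are distinct.
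\end{pro}

\begin{proof}
Suppose that $\sigma=\sigma_1$ and $\sigma_2$ both begin with $\lambda t^h$, and let $g>h$ be the order of $\sigma_1-\sigma_2$. Let $L=k(T)((t))$, with its $t$-adic valuation $v$, and write $O(t^j)$ for any element of value at least $j$. We embed $K=k(x,y)$ in $L$ by
\[
x=t^N,\qquad y=\sigma(t)+Tt^g .
\]
By \eqref{factor}, there is an integer $M$ such that
\[
f=t^M\bigl(P(T)+O(t)\bigr).
\]
Here $P$ is a polynomial whose roots are the coefficients of $t^g$ in those differences $\sigma_i-\sigma$ which have order at least $g$. So $P$ has at least two distinct roots, and its degree $e$ satisfies $2\le e\le\mu<d$. Put
\[
R(T)=T-d\,\frac{P(T)}{P'(T)} .
\]
The roots of $P$ have multiplicities less than $p$, so they are fixed by $R$. In particular $R$ is not constant. It also fixes $\infty$, where it behaves like $(1-d/e)T$ with $1-d/e\ne0$. Since $R\ne T$ and $R$ has at least three fixed points, it is not a M\"obius transformation. Therefore
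\begin{equation}\label{proper}
k(R)\ne k(T).
\end{equation}
We will contradict this in three steps.

\smallskip
\emph{Step 1: the polar map in $L$.} Since $\varphi_F$ is birational, $K$ is generated by
\[
\xi=-\frac{F_x}{F_y}=-\frac{f_x}{f_y}\qquad\text{and}\qquad
\eta=\frac{F_z}{F_y}=x\xi-y+d\,\frac{f}{f_y},
\]
the last equality being Euler's identity. Differentiating $f$ with respect to $T$ gives $f_y=t^{M-g}(P'(T)+O(t))$. Consider the derivation $\partial=N^{-1}t^{1-N}\,\partial/\partial t$ of $L$, which satisfies $\partial x=1$, and put $\dot\sigma=\partial\sigma\in k[[t]]$. From $\partial f=f_x+f_y\,\partial y$ we get $\xi=\partial y-\partial f/f_y$. As $v(\partial f)\ge M-N$, we obtain
\begin{equation}\label{xieta}
\xi=\dot\sigma(t)+O(t^{g-N}),\qquad
\eta=t^N\xi-\sigma(t)-t^gR(T)+O(t^{g+1}).
\end{equation}

\smallskip
\emph{Step 2: a parameter adapted to the dual plane.} By \eqref{prime}, the series $\dot\sigma$ has order exactly $h-N>0$, and we may write
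\[
\dot\sigma(t)=\frac{\lambda h}{N}\,\theta(t)^{h-N},\qquad \theta\in t+t^2k[[t]].
\]
By \eqref{xieta}, $\xi/\dot\sigma(t)=1+O(t^{g-h})$. This element has an $(h-N)$-th root $\varepsilon=1+O(t^{g-h})$ in $L$. Since $\theta$ is invertible under composition, there is $s\in L$ of value one with $\theta(s)=\varepsilon\,\theta(t)$. It satisfies
\[
\xi=\dot\sigma(s),\qquad t=s(1+\delta),\qquad v(\delta)\ge g-h .
\]
Writing $\sigma=\sum_{j\ge h}c_jt^j$, we have
\[
\sigma(t)-\sigma(s)-\dot\sigma(s)(t^N-s^N)
=\sum_{j\ge h}c_js^j\Bigl[(1+\delta)^j-1-\frac jN\bigl((1+\delta)^N-1\bigr)\Bigr].
\]
Each bracket is a polynomial in $\delta$ divisible by $\delta^2$. So the sum has value at least $h+2(g-h)>g$. Substituting in \eqref{xieta}, we find
\begin{equation}\label{dual}
\xi=\dot\sigma(s),\qquad \eta=s^N\dot\sigma(s)-\sigma(s)-s^gS,
\end{equation}
where $S\in L$ has value zero and residue $R(T)$.

\smallskip
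\emph{Step 3: comparison of residue fields.} Let $L_1$ be the closure in $L$ of the subfield $k((s))(S)$. Taking the closure does not change the residue field, so $\bar L_1=k(R)$ by Lemma \ref{gauss}. By \eqref{dual}, $L_1$ contains $\xi$ and $\eta$, and hence $x$ and $y$. In particular it contains $(1+\delta)^N=x/s^N$. Since $L_1$ is complete and $p\nmid N$, Hensel's lemma shows that it contains $1+\delta$. Then it contains $t$, $\sigma(t)$ and $T=(y-\sigma(t))/t^g$. Thus $\bar L_1=k(T)$, against \eqref{proper}.
\end{proof}

\subsection{Points with a multiple tangent}

\begin{pro}\label{multiple}
If $\ell$ has multiplicity $\alpha\ge2$ in the tangent cone of $C$ at $q$, then $\mu=d-1$.
\end{pro}

\begin{proof}
The monomial $x^{\mu-\alpha}y^\alpha$ gives a vertex of the Newton polygon of $f$. Since $y^2\nmid f$, a side starts at this vertex and goes towards smaller powers of $y$. Its weights satisfy $m<n$. Let $F_0$ be the corresponding form \eqref{side}, so that
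\begin{equation}\label{vertex}
a+mr=\alpha,\qquad c+(n-m)r=d-\mu .
\end{equation}
Put
\[
u=\frac{x^n}{y^mz^{n-m}},\qquad \tau=\sum_{j=1}^r\frac{\lambda_ju}{\lambda_ju-1}.
\]
By Proposition \ref{newton}, $\tau$ has degree $r$ in $u$. It takes the value $0$ at $u=0$ and the value $r$ at $u=\infty$. Logarithmic differentiation gives $\varphi_{F_0}=(X/x:Y/y:Z/z)$, where
\[
X=b+n\tau,\qquad Y=a+m(r-\tau),\qquad Z=c+(n-m)(r-\tau).
\]
The pull-back of the monomial $u$ by $\varphi_{F_0}$ is therefore
\[
u^*=\frac{\gamma(\tau)}{u},\qquad\text{where}\quad \gamma=\frac{X^n}{Y^mZ^{n-m}} .
\]
As $m$ and $n$ are coprime, $u$ is part of a basis $u,w$ of the group of Laurent monomials of degree zero. The pull-back $w^*$ is the product of $1/w$ and a non-zero function of $u$, so $K=k(u,w^*)$. If $u^*$ is not constant, \eqref{tower} shows that $\varphi_{F_0}$ is dominant of degree $\deg_uu^*$. By Lemma \ref{initial}, $u^*$ has in any case at most one pole on the projective $u$-line, counted with multiplicity.

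Let us count these poles. The expressions $X,Y,Z$ are polynomials of degree one in $\tau$ with sum $d\ne0$, so they do not all have the same root. Hence $\gamma$, as a function of $\tau$, has a single zero, located at the root of $X$. Its order, which is the degree of $\gamma$, is
\[
\nu=\begin{cases}
n-m&\text{if $Y$ is proportional to $X$,}\\
m&\text{if $Z$ is proportional to $X$,}\\
n&\text{otherwise.}
\end{cases}
\]
Thus $\gamma(\tau(u))$ has $\nu r$ poles. At $\tau=0$ both $Y$ and $Z$ are non-zero by \eqref{vertex}. So $\gamma(0)$ is finite, and it vanishes if and only if $b=0$. At $\tau=r$ we have $(X,Y,Z)=(b+nr,a,c)$ with $b+nr\ne0$. So $\gamma(r)=\infty$ if and only if $ac=0$. Division by $u$ then adds one pole at $u=0$ exactly when $b\neq0$, and removes one at $u=\infty$ exactly when $ac=0$. We conclude that
\begin{equation}\label{count}
\nu r+[\,b\ne0\,]-[\,ac=0\,]\le1,
\end{equation}
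where a bracket is $1$ if the condition in it holds and $0$ otherwise.

Suppose first that $b=0$. The root of $X$ is then $\tau=0$, so $\nu=n\ge2$. Now \eqref{count} forces $n=2$, $r=1$ and $ac=0$. Then $m=1$ and $a=\alpha-1\ne0$, so $c=0$.

Suppose next that $b\ne0$. Then \eqref{count} forces $\nu=r=1$ and $ac=0$. If $Z$ were proportional to $X$, we would have $m=1$ and $c=Z(r)\ne0$. This would give $a=0$ and $\alpha=1$, against the hypothesis. So $Y$ is proportional to $X$ and $n-m=1$. Then $a=Y(r)\ne0$, and again $c=0$.

In both cases $c=0$ and $r=n-m=1$, and \eqref{vertex} gives $d-\mu=1$.
\end{proof}

\begin{cor}\label{monoid}
Every singular point of $C$ is a node or has multiplicity $d-1$. Moreover, $C$ has at least one point of multiplicity $d-1$.
\end{cor}

\begin{proof}
By Lemma \ref{two} and Proposition \ref{multiple}, a singular point of multiplicity different from $d-1$ has at most two tangents, all of them simple. So it is a node.

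Assume that $C$ has no point of multiplicity $d-1$. Then $d\ge3$, and the singularities of $C$ are $\kappa\ge0$ nodes. At a node the polars generate the maximal ideal, so two general polars meet transversally there. Hence $1=\deg\varphi_F=(d-1)^2-\kappa$. B\'ezout's theorem applied to $C$ and a general polar gives $2\kappa\le d(d-1)$, and so $(d-1)(d-2)\le2$. Thus $d=3$ and $\kappa=3$. But then the nodes have multiplicity $d-1$, a contradiction.
\end{proof}

\section{Recovering the curves from their singular points}\label{s4}

We now find the equations of the homaloidal curves. Degrees $d<p$ are handled with the results of Section \ref{s3}. Degrees $d\equiv0,1\pmod p$ need separate arguments, which exploit the degeneration of Euler's identity for $F$ and for its derivatives, respectively.

\subsection{Degrees below the characteristic}

\begin{pro}\label{below}
A homaloidal curve of degree $d<p$ is a smooth conic, a triangle, or a smooth conic together with a tangent line, or else $d\ge4$, $p\mid d^2-3d+1$ and it is projectively equivalent to $G_d$.
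\end{pro}

\begin{proof}
By Corollary \ref{monoid} and Lemma \ref{two}, there are coordinates in which
\[
F=x^iy^jz+B,\qquad B=\sum_{l=0}^{d}b_lx^{d-l}y^l,\qquad i+j=d-1,\quad i\ge1 .
\]
Adding to $z$ a linear form in $x,y$, we may assume that $b_j=b_{j+1}=0$. In the chart $x=1$ the polar map is given by
\[
\xi=\frac{F_x}{F_z}=iz+\sum_l(d-l)b_ly^{l-j},\qquad
\eta=\frac{F_y}{F_z}=\frac{jz}{y}+\sum_l l\,b_ly^{l-j-1}.
\]

If $j=0$, then $K=k(y,\xi)$ and $\eta$ is a polynomial in $y$. By \eqref{tower} it has degree one. So $F=x^{d-2}(xz+b_2y^2)$ with $b_2\ne0$, and $d\le3$ because $C$ is reduced. This is a smooth conic, with or without a tangent line.

If $j\ge1$, then $K=k(y,\eta)$ and
\[
j\xi=i\eta\,y+\sum_l\bigl(j(d-l)-il\bigr)b_ly^{l-j}.
\]
By \eqref{tower}, this Laurent polynomial in $y$ over $k(\eta)$ has degree one as a rational function. The sum has no term of degree $0$ or $1$, and $i\eta\ne0$. So the sum vanishes, which means that $b_l=0$ unless
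\begin{equation}\label{cong}
(d-1)\,l\equiv jd\pmod p .
\end{equation}
This congruence has at most one solution with $0\le l\le d$. Neither $l=0$ nor $l=d$ is a solution, since $jd$ and $id$ are prime to $p$.

If $B=0$, then $F=xyz$ because $C$ is reduced. Otherwise $B=b_lx^{d-l}y^l$ with $0<l<d$ and $l\ne j,j+1$. Exchanging $x$ and $y$ replaces $(j,l)$ by $(d-1-j,d-l)$, so we may assume that $l<j$. Then
\[
F=x^iy^l\bigl(y^{j-l}z+b_lx^{j-l+1}\bigr).
\]
Since $C$ is reduced, $i=l=1$. Hence $j=d-2\ge2$, and after rescaling $z$ the curve is $G_d$. Finally, \eqref{cong} becomes $d^2-3d+1\equiv0\pmod p$.
\end{proof}

\begin{rmk}
The arguments up to this point hold verbatim in characteristic zero, for every $d$. As $d^2-3d+1$ has no integer root, they prove Dolgachev's theorem.
\end{rmk}

\subsection{Degrees congruent to one or to zero}

\begin{pro}\label{one}
If $p\mid d-1$, the homaloidal curves of degree $d$ are exactly the near-pencils.
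\end{pro}

\begin{proof}
By Proposition \ref{lines}, it suffices to show that a homaloidal curve $C$ is a union of lines. Let $q\in k^3$ represent a smooth point of $C$, and let $H$ be the Hessian matrix of $F$. Euler's identity gives
\[
q\cdot\nabla F(q)=d\,F(q)=0,\qquad q^{t}H(q)=(d-1)\nabla F(q)^{t}=0 .
\]
So $\nabla F(q)$ and the image of $H(q)$ lie in the plane $q^\perp$. Hence the differential of $\varphi_F$ at $q$ has rank at most one.

A birational map between smooth surfaces is a local isomorphism at the general point of any curve that it does not contract. Therefore $\varphi_F$ contracts every component of $C$. In other words, all general points of a component have the same tangent line, and the component is that line.
\end{proof}

When $p\mid d$ we can describe all birational polar maps, with or without a fixed part. In the language of foliations, the next statement says that $F$ must be a first integral of a $p$-closed foliation of degree one.

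\begin{pro}\label{zero}
Assume that $p\mid d$ and that $F$ is not a $p$-th power. Then $\varphi_F$ is birational if and only if, in suitable coordinates, $F$ is annihilated by one of the derivations
\[
x\frac{\partial}{\partial x}+\lambda y\frac{\partial}{\partial y}\quad(\lambda\in\mathbb{F}_p,\ \lambda\ne0,1),
\qquad
y\frac{\partial}{\partial x}+z\frac{\partial}{\partial y}\quad(p\ne2).
\]
The curve $C$ is homaloidal if and only if $p=d=3$ and, in suitable coordinates, it has an equation $xyz+\Lambda^3=0$ or $z(xz+y^2)+\Lambda^3=0$, with $\Lambda$ a linear form.
\end{pro}

\begin{proof}
Write $\nabla F=E\cdot(A_0,A_1,A_2)$, where the $A_i$ are forms of degree $e$ without common factor. Euler's identity gives
\begin{equation}\label{euler}
xA_0+yA_1+zA_2=0 .
\end{equation}
Let $\ell$ be a line missing the common zeros of the $A_i$, and take coordinates in which it is $z=0$. The fibre of $\varphi_F$ over the point $\ell$ of the dual plane is the scheme $A_0=A_1=0$ in the open set $A_2\ne0$. By \eqref{euler} it is a subscheme of $\ell$. Moreover, on $\ell$ we have $(A_0,A_1)=(yW,-xW)$ for a binary form $W$ of degree $e-1$, and the fibre is $W=0$. For general $\ell$ we have $W\ne0$, because two general lines meet at a point where $\varphi_F$ is defined and cannot both be fibres. So the general fibre has length $e-1$, and $\varphi_F$ is birational if and only if $e=2$.

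Put $\mathbf{x}=(x,y,z)^t$. For a $3\times3$ matrix $M$, let $D_M$ be the derivation $(M\mathbf{x})\cdot\nabla$. Suppose that $e=2$. By \eqref{euler} and the exactness of the Koszul complex, $(A_0,A_1,A_2)=\mathbf{x}\times M\mathbf{x}$ for some $M$. As the $A_i$ have finitely many common zeros, all eigenspaces of $M$ have dimension one. Hence $\det(\mathbf{x},M\mathbf{x},M^2\mathbf{x})\ne0$. Now $D_M$ annihilates $F$, and so does $D_M^p=D_{M^p}$. This means that $\det(\mathbf{x},M\mathbf{x},M^p\mathbf{x})=0$. Writing $M^p$ as a combination of $I,M,M^2$, we see that the coefficient of $M^2$ is zero.

We are free to add a scalar matrix to $M$ and to rescale it. So we may assume that $0$ is an eigenvalue, and then that $M^p=M$ or $M^p=0$. In the first case $M$ is diagonalizable with three distinct eigenvalues in $\mathbb{F}_p$. In the second case it is a nilpotent Jordan block of size three, and $p\ne2$. These give the two derivations in the statement. Conversely, if one of those derivations $D_M$ annihilates $F$, then $\nabla F$ is orthogonal to $\mathbf{x}$ and $M\mathbf{x}$. It is thus proportional to $\mathbf{x}\times M\mathbf{x}$, whose entries are quadrics without common factor, and $e=2$.

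Finally, $C$ is homaloidal if and only if $e=2$ and $E$ is constant. This requires $d=3$, and so $p=3$ and $\lambda=2$. The two derivations then annihilate $xyz$ and $z(xz+y^2)$ respectively. So $\nabla F$ is a non-zero constant multiple of the gradient of one of these cubics. The last claim follows, since the cubic forms with zero gradient are the cubes.
\end{proof}

\subsection{The classification}

\begin{thm}\label{main}
Let $C$ be a plane curve of degree $d\ge2$ over an algebraically closed field of characteristic $p>0$. Assume that $d<p$ or $d\equiv0,1\pmod p$, as is the case whenever $d\le p+1$. Then $C$ is homaloidal if and only if it is projectively equivalent to one of the following curves:
\begin{enumerate}
\item a smooth conic, or a smooth conic together with a tangent line, with $p\ne2$;
\item a triangle;
\item the curve $G_d:\ xy(x^{d-2}+y^{d-3}z)=0$, with $d\ge4$ and $p\mid d^2-3d+1$;
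\item a near-pencil, with $p\mid d-1$;
\item a cubic $xyz+\Lambda^3=0$ or $z(xz+y^2)+\Lambda^3=0$, with $\Lambda$ a linear form and $p=3$.
\end{enumerate}
\end{thm}

\begin{proof}
The list is exhaustive by Propositions \ref{below}, \ref{one} and \ref{zero}. The last two of these also show that the curves (4) and (5) are homaloidal. The polar maps of $xz+y^2$, $x(xz+y^2)$ and $xyz$ are
\[
(z:2y:x),\qquad(2xz+y^2:2xy:x^2),\qquad(yz:xz:xy),
\]
which settles (1) and (2). For (3), put $Q=(d-1)x^{d-2}+y^{d-3}z$. Since $(d-1)(d-2)=1$ in $k$, the partial derivatives of the equation of $G_d$ are
\[
F_x=yQ,\qquad F_y=(d-2)\,xQ,\qquad F_z=xy^{d-2}.
\]
They have no common factor. The quotient $F_x/F_y$ determines $y/x$, and then $F_x/F_z$ determines $z/x$.
\end{proof}

\begin{cor}\label{cor-main}
\leavevmode
\begin{enumerate}
\item If $4\le d\le p$, a homaloidal curve of degree $d$ exists if and only if $p\mid d^2-3d+1$, and it is unique up to projective equivalence. In particular, there is none of degree $d\ge4$ if $p>d^2-3d+1$.
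\item Let $p$ be odd, and let $d(p)$ be the least degree greater than three of a homaloidal curve. If $p\equiv\pm2\pmod5$, then $d(p)=p+1$. Otherwise $d(p)$ is the least positive root of $d^2-3d+1$ modulo $p$, and $d(p)\le(p+3)/2$.
\item There is no irreducible homaloidal curve of degree $d$ with $4\le d\le p+1$.
\item If $p=2$, the homaloidal curves are the near-pencils of odd degree. They are also the only reduced curves with birational polar map.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (3) are read from the list, noting that $d^2-3d+1>d$ for $d\ge4$. The polynomial $d^2-3d+1$ has discriminant $5$. By quadratic reciprocity it has a root modulo an odd prime $p$ if and only if $p\not\equiv\pm2\pmod5$. It takes the values $\pm1$ at $0,1,2,3$. So its roots, when they exist, are represented by two integers (equal if $p=5$) between $4$ and $p-1$, whose sum must be $p+3$. This gives (2). For $p=2$ the theorem applies to every degree, and neither derivation of Proposition \ref{zero} is available. This gives (4).
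\end{proof}

\subsection{Examples}

\begin{exam}
In degrees $d=4,5,6,7,8,9,10$, the only characteristic $p\ge d$ in which a homaloidal curve exists is $p=5,11,19,29,41,11,71$ respectively. One can see where $G_d$ fits in the proof of Proposition \ref{multiple}. At $(0:0:1)$ it has $a=b=r=1$, $c=0$ and $(m,n)=(d-3,d-2)$. So $X=1+(d-2)\tau$ and $Y=(d-2)-(d-3)\tau$, and these are proportional exactly when $d^2-3d+1=0$ in $k$.
\end{exam}

\begin{exam}
Bignalet-Cazalet's quintic \cite{BC1} is the union of two conics meeting at a single point and of their common tangent. It is homaloidal for $p=3$, so $d=p+2$. The two conics have Puiseux series with the same initial term. In the notation of Proposition \ref{newton} we have $e=2\equiv d\pmod p$, and $R$ no longer fixes $\infty$. Thus that proposition can fail for $d=p+2$.
\end{exam}

The last two results show that, for every odd $p$, the list of Theorem \ref{main} is far from complete once $d\ge p+2$. Both use quadratic forms whose coefficients are $p$-th powers.

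\begin{pro}\label{genus}
Let $p$ be odd. For every $g\ge0$ there is an irreducible homaloidal curve of degree $pg+2$ and geometric genus $g$.
\end{pro}

\begin{proof}
Take binary forms $A(x,y)$ and $B(x,y)$ of degree $g$ such that $xyAB$ is square-free, and put $F=A^pz^2-B^pxy$. Then
\[
\nabla F=(-yB^p,\,-xB^p,\,2zA^p).
\]
These forms have no common factor, and their quotients determine first $y/x$ and then $z/x$. So $C$ is homaloidal. As a polynomial in $z$, the form $F$ is primitive and its discriminant is $xyAB$ times a square. Hence $C$ is irreducible, and its normalization is the double cover of $\mathbb{P}^1$ branched at the $2g+2$ zeros of $xyAB$.
\end{proof}

The polar maps in Theorem \ref{main} and Proposition \ref{genus} are \emph{de Jonqui\`eres transformations}, that is, they send some pencil of lines to a pencil of lines. Following Blanc and Furter \cite{BF}, the \emph{length} of a Cremona transformation is the least number of de Jonqui\`eres transformations of which it is a product. The device of bounding the length from below by counting distinct multiplicities is also taken from \cite{BF}.

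\begin{pro}\label{length}
Let $p$ be odd. There are irreducible homaloidal curves whose polar maps have arbitrarily large length.
\end{pro}

\begin{proof}
Let $\phi_1=\phi_2=1,\ \phi_3=2,\dots$ be the Fibonacci numbers. For infinitely many $j\ge4$ the matrix
\[
M=\begin{pmatrix}a&b\\b&c\end{pmatrix}=\begin{pmatrix}1&1\\1&0\end{pmatrix}^{j},\qquad (a,b,c)=(\phi_{j+1},\phi_j,\phi_{j-1}),
\]
is congruent to the identity modulo $p$. For such $j$ we have $a=b+c$, and $ac-b^2=1$ because $p$ is odd. Put
\[
F=x^{a+1}y^b+x^by^{c+1}z^b+z^{a+b+1}.
\]
Then $\nabla F=2\,(x^ay^b,\ x^by^cz^b,\ z^{a+b})$. The three monomials have no common factor, and they define the monomial transformation with matrix $M$. So $C$ is homaloidal.

No coordinate line is a component of $C$. In the torus, $C$ is the preimage of the line $x+y+1=0$ under the endomorphism with matrix $M+I$, whose determinant $\Delta$ is congruent to $4$ modulo $p$. Pulling back further by the surjective endomorphism given by the adjugate of $M+I$, we obtain the Fermat curve $x^\Delta+y^\Delta+1=0$. This curve is irreducible because $p\nmid\Delta$, and hence so is $C$.

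At $(1:0:0)$ the polars generate the ideal $(y^b,\ y^cz^b,\ z^{a+b})$. Since
\[
\frac cb+\frac{b}{a+b}=1+\frac1{b(a+b)},
\]
the middle generator is integral over the ideal of the other two. So the multiplicities of the polar net at the points equal or infinitely near to $(1:0:0)$ are those of the pencil spanned by $y^b$ and $z^{a+b}$. They are given by the Euclidean algorithm for $a+b=2b+c$ and $b$, and they take the $j-1$ distinct values $\phi_2,\dots,\phi_j$.

On the other hand, a de Jonqui\`eres transformation of degree $e\ge2$ has one base point of multiplicity $e-1$ and $2e-2$ simple ones, and so does its inverse. Consider a linear system of degree $\delta$, with multiplicities $\nu_0$ and $\nu_1,\dots,\nu_{2e-2}$ at these points. Its transform has multiplicities $\delta-\nu_0-\nu_i$ at the simple base points of the inverse, and some multiplicity at the remaining one. The multiplicities at all other proper or infinitely near points are preserved (see \cite{Alb}). So if the multiplicities of the system take $V$ distinct values, zero included, those of its transform take at most $2V+1$. For the net of lines $V=1$. Hence, if $\varphi_F$ has length $l$, then $j\le2^{l+1}-1$, and $l$ tends to infinity with $j$.
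\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb} M. Alberich-Carrami\~nana, \emph{Geometry of the plane Cremona maps}, Lecture Notes in Math. 1769, Springer, 2002.

\bibitem{BC1} R. Bignalet-Cazalet, \emph{Torsion of a finite base locus}, arXiv:1806.00856.

\bibitem{BC2} R. Bignalet-Cazalet, \emph{Plane polar Cremona maps of arbitrarily large degree in positive characteristic}, arXiv:1910.01202.

\bibitem{BF} J. Blanc and J.-P. Furter, \emph{Length in the Cremona group}, Ann. H. Lebesgue 2 (2019), 187--257.

\bibitem{DP} A. Dimca and S. Papadima, \emph{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math. 158 (2003), 473--507.

\bibitem{Dol} I. V. Dolgachev, \emph{Polar Cremona transformations}, Michigan Math. J. 48 (2000), 191--202.

\bibitem{DHS} A. V. D\'oria, S. H. Hassanzadeh and A. Simis, \emph{A characteristic-free criterion of birationality}, Adv. Math. 230 (2012), 390--413.

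\bibitem{FM} T. Fassarella and N. Medeiros, \emph{On the polar degree of projective hypersurfaces}, J. London Math. Soc. 86 (2012), 259--271.

\bibitem{Huh} J. Huh, \emph{Milnor numbers of projective hypersurfaces with isolated singularities}, Duke Math. J. 163 (2014), 1525--1548.

\bibitem{MW} A. Melle-Hern\'andez and C. T. C. Wall, \emph{Pencils of curves on smooth surfaces}, Proc. London Math. Soc. 83 (2001), 257--278.

\bibitem{ST} D. Siersma and M. Tib\u{a}r, \emph{Polar degree of hypersurfaces with 1-dimensional singularities}, arXiv:2105.05743.

\end{thebibliography}

\end{document}
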